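\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\fn}{\mathfrak n}\newcommand{\fX}{\mathfrak X}\newcommand{\fL}{\mathfrak L}
\newcommand{\cH}{\mathcal H}\newcommand{\cT}{\mathcal T}
\newcommand{\sff}{\mathsf f}\newcommand{\sfe}{\mathsf e}
\newcommand{\sfU}{\mathsf U}\newcommand{\sfF}{\mathsf F}
\newcommand{\be}{\mathbf e}\newcommand{\bj}{\mathbf j}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dfc}{def}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CC}{CC}

\numberwithin{section}{part}
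\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\title[The nilpotent constant term conjecture]{Kac's constant term conjecture for nilpotent representations of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the constant terms of the nilpotent Kac polynomials of every finite quiver. This settles the nilpotent version of Kac's first conjecture, recently proposed by G\"osmann.

More precisely, fix any set $\Gamma$ of arrows, and let $A^\Gamma_d(q)$ count the absolutely indecomposable representations of dimension $d$ on which $\Gamma$ acts nilpotently. We prove that
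\[ A^\Gamma_d(0)=\dim \fn_{\Gamma,d}, \]
where $\fn_\Gamma$ is one half of an explicit Borcherds algebra. When $\Gamma$ consists of all arrows, $\fn_\Gamma$ has one generator for each dimension vector of a simple representation, and one for each higher multiple of an isotropic such vector. We also index a basis of $\sfU(\fn_\Gamma)$ by the Lagrangian components of a semi-nilpotent variety.

The proof combines
\begin{enumerate}[label=(\roman*)]
\item a formula for the constant terms in terms of these components;
\item a description of the general module in each component;
\item a formula for Euler characteristics of flag varieties of extensions.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $Q=(I,\Omega)$ be a finite quiver. Loops, multiple arrows and oriented cycles are allowed. Kac \cite{Kac83} proved that the number of absolutely indecomposable representations of $Q$ of dimension $d\in\N^I$ over $\F_q$ is a polynomial $A_d(q)$. When $Q$ has oriented cycles, one may instead count the \emph{nilpotent} absolutely indecomposable representations, and one obtains a different polynomial. The purpose of this paper is to compute its constant term.

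We first recall what is known about constant terms in the two settings.

\subsection*{Constant terms of Kac polynomials}

For $Q$ without loops, Kac conjectured that $A_d(0)$ is the multiplicity of $d$ in the Kac--Moody algebra of $Q$, and that $A_d$ has nonnegative coefficients. Crawley-Boevey and Van den Bergh \cite{CBV} proved both statements for indivisible $d$. In general, the first is a theorem of Hausel \cite{Hau}, and the second is a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}.

The first conjecture is tied to the geometry of Lusztig's nilpotent variety \cite{Lus91}. By Kashiwara and Saito \cite{KSa}, the irreducible components of this variety are counted by the enveloping algebra of one half of the Kac--Moody algebra. They index Lusztig's semicanonical basis \cite{Lus00}. All these objects are independent of the orientation.

\subsection*{Constant terms of nilpotent Kac polynomials}

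Bozec, Schiffmann and Vasserot \cite{BSV} introduced two variants of $A_d$. In the \emph{$1$-nilpotent} variant, only the loops must act nilpotently. They showed that its constant terms are the root multiplicities of the Borcherds algebra of Bozec \cite{Boz15,Boz16}, which has a generator for every multiple of a vertex carrying a loop. In the \emph{nilpotent} variant, all arrows must act nilpotently. They related this variant to a \emph{semi-nilpotent} variety. Its constant terms depend on the orientation, so they cannot be read off from the underlying graph.

G\"osmann \cite{Gos} recently conjectured that these constant terms are also the graded dimensions of an explicit Borcherds algebra, whose generators are governed by the Le Bruyn--Procesi classification of dimension vectors of simple representations. The conjecture is proved in \cite{Gos} for quivers whose only oriented cycles are loops, and for quivers with sufficiently negative Euler form.

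Borcherds algebras also govern the whole Kac polynomial, by work of Bozec and Schiffmann \cite{BS} and of Davison, Hennecart and Schlegel Mejia \cite{DHS}. In the latter, the generators are intersection cohomology groups of singular quiver varieties. That theory probably offers another route to the results below. The argument given here does not use it.

\subsection*{Our work}

We treat all nilpotency conditions of this kind together. Fix a subset $\Gamma\subset\Omega$. A representation is \emph{$\Gamma$-nilpotent} if all sufficiently long paths made of arrows of $\Gamma$ act by zero. Let $A^\Gamma_d(q)$ be the number of isomorphism classes of absolutely indecomposable $\Gamma$-nilpotent representations of dimension $d$ over $\F_q$.

Write $\alpha_i$ for the standard basis of $\Z^I$, and put
\[
\langle d,e\rangle=\sum_{i\in I}d_ie_i-\sum_{a\in\Omega}d_{s(a)}e_{t(a)},\qquad (d,e)=\langle d,e\rangle+\langle e,d\rangle .
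\]
Let $Q_e$ be the full subquiver on the support of $e$. Define $\Phi=\Phi^{\rm re}\sqcup\Phi^{\rm im}$ as follows. The set $\Phi^{\rm re}$ consists of the $\alpha_i$ such that $Q$ has no loop at $i$. The set $\Phi^{\rm im}$ consists of the nonzero $e\in\N^I$ such that $Q_e$ is strongly connected, all arrows of $Q_e$ lie in $\Gamma$, and
\begin{equation}\tag{$*$}\label{eq:star}
\langle e,\alpha_i\rangle\le 0\quad\text{and}\quad\langle\alpha_i,e\rangle\le0\qquad\text{for all } i\in I .
\end{equation}
Let $\fn_\Gamma$ be the $\N^I$-graded complex Lie algebra with one generator $\sff_e$ of degree $e$ for each $e\in\Phi$, subject to the Serre relations
\begin{equation}\tag{S}\label{eq:serre}
(\ad\sff_{\alpha_i})^{1-(\alpha_i,e)}\sff_e=0\quad(\alpha_i\in\Phi^{\rm re},\ e\ne\alpha_i),
\qquad [\sff_e,\sff_{e'}]=0\quad\text{if }(e,e')=0 .
\end{equation}

\begin{introthm}[Theorem~\ref{thm:main}]\label{A}
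For every quiver $Q$, every $\Gamma\subset\Omega$ and every nonzero $d\in\N^I$, we have
\[ A^\Gamma_d(0)=\dim\fn_{\Gamma,d}. \]
\end{introthm}

The case $\Gamma=\Omega$ is the nilpotent Kac conjecture. We have stated it in our own notation; the set of generators is forced by the conclusion, see Remark~\ref{rem:forced}. The case $\Gamma=\emptyset$ is Hausel's theorem, and the case where $\Gamma$ is the set of loops is the theorem of \cite{BSV} recalled above. Neither is used in the proof.

\begin{example}
Let $Q$ have arrows $a,c\colon1\to2$ and $b\colon2\to1$, and let $d=(1,1)$. For $\Gamma=\emptyset$, $\{a,b\}$ and $\Omega$, the polynomial $A^\Gamma_d$ equals $q^2+q+1$, $2q+1$ and $q+2$ respectively. The bracket $[\sff_{\alpha_1},\sff_{\alpha_2}]$ is present in all three cases, and $d\in\Phi$ only in the last.
\end{example}

Theorem~\ref{A} comes from a geometric statement. Let $R_d$ be the space of complex representations of dimension $d$, and let $\Pi$ be the preprojective algebra of $Q$. Let $\Lambda_d\subset T^*R_d$ be the variety of $\Pi$-modules on whose composition factors every arrow of the double quiver outside $\Gamma$ acts by zero. For $\Gamma=\Omega$ this is the semi-nilpotent variety of \cite{BSV}, up to exchanging the arrows with their opposites. Let $\Irr_d$ be the set of irreducible components of $\Lambda_d$ of dimension $\dim R_d$.

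Let $\cH$ be the subalgebra of the Hall algebra of constructible functions generated by the constant functions on the spaces $R_e$, $e\in\Phi$.

\begin{introthm}[Theorem~\ref{thm:components}]\label{B}
\hfill
\begin{enumerate}[label=(\roman*)]
\item The space $\sfU(\fn_\Gamma)_d$ has a natural basis indexed by $\Irr_d$.
\item The characteristic cycle map is an isomorphism $\cH_d\to\C^{\Irr_d}$.
\end{enumerate}
\end{introthm}

When $Q$ has no loops and $\Gamma=\emptyset$, the basis in (i) is the semicanonical basis. For characteristic cycles in the setting of Bozec's algebra, see \cite{Hen}.

\subsubsection*{Strategy of proof}

We establish the circle of inequalities
\[ \dim\sfU(\fn_\Gamma)_d\ \le\ \dim\cH_d\ \le\ |\Irr_d|\ \le\ \dim\sfU(\fn_\Gamma)_d . \]
The middle one expresses the injectivity of the characteristic cycle map.

For the last one, we show that the general module of a component is filtered by certain modules whose dimension vectors lie in $\Phi$. We call them \emph{blocks}. Distinct imaginary blocks have no composition factor in common, so they behave like extra vertices, each used once. The method of \cite{Lus91,Lus00} can then be applied to filtrations by blocks.

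For the first one, we evaluate $\cH$ on representations of $Q$ filtered by blocks. We show that these values recover the matrix coefficients of a generic Verma module.

\subsubsection*{Part~\ref{part1}. Constant terms and Lagrangian components}

The link between the two theorems is the following formula.

\begin{introthm}[Theorem~\ref{thm:count}]\label{C}
We have $\dim\Lambda_d\le\dim R_d$ for all $d$, and
\[ \sum_d|\Irr_d|\,z^d=\prod_{d\neq0}(1-z^d)^{-A^\Gamma_d(0)} . \]
\end{introthm}

For the three choices of $\Gamma$ discussed after Theorem~\ref{A}, this follows from the point counts of \cite{BSV}. Our proof for arbitrary $\Gamma$ uses the torus actions of \cite{CBV,BSV} and the large framing limit of \cite{Hau}.

\subsection*{Further directions}

\subsubsection*{Canonical bases}
It is natural to ask whether the simple summands of products of constant sheaves on the spaces $R_e$ give a canonical basis for a quantization of $\sfU(\fn_\Gamma)$, as in \cite{Boz15}.

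\subsubsection*{Other Serre subcategories}
One could prescribe the allowed composition factors in other ways, or work with species. We do not address these cases.

\subsection*{Structure of the paper}

Part~\ref{part1} proves Theorem~\ref{C}. In \S\ref{s:kac} we reduce to framed quivers, and in \S\ref{s:qv} we study the corresponding quiver varieties.

Part~\ref{part2} bounds the number of components from above. Lie-theoretic preliminaries are in \S\ref{s:lie}, general modules are described in \S\ref{s:generic}, and the bound is proved in \S\ref{s:upper}.

Part~\ref{part3} gives the lower bound. Characteristic cycles are treated in \S\ref{s:cc}, and the extension formula in \S\ref{s:ext}. Theorems~\ref{A} and~\ref{B} are proved in \S\ref{s:end}.

\part{Constant terms and Lagrangian components}\label{part1}

\subsubsection*{Notation}
Put $|d|=\sum_id_i$, $G_d=\prod_i\mathrm{GL}_{d_i}$ and $p(d)=1-\langle d,d\rangle$. Thus $\dim G_d-\dim R_d=\langle d,d\rangle$. Points of $T^*R_d$ are written $(x,y)$, and the $\Pi$-modules are the solutions of $[x,y]:=\sum_a(x_ay_a-y_ax_a)=0$. A representation of $Q$ is viewed as a $\Pi$-module with $y=0$. We put $Q_\Gamma=(I,\Gamma)$, so that $\Lambda_d$ consists of the $\Pi$-modules whose composition factors are simple representations of $Q_\Gamma$. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. Varieties are complex unless points are being counted.

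\section{Kac polynomials and large framings}\label{s:kac}

This section expresses the numbers $A_d^\Gamma(0)$ through Kac polynomials of dimension vectors having an entry equal to one.

\subsection{Hua's formula}

Let $\pi$ be a Jordan type of nilpotent $I$-graded endomorphisms, with dimension vector $|\pi|$. Choose $n_\pi$ of type $\pi$ over $\F_q$. Let $X_\pi(q)$ be the number of $\Gamma$-nilpotent representations commuting with $n_\pi$, divided by the order of the centralizer of $n_\pi$ in $G_{|\pi|}(\F_q)$. The following is a variant of the formulas in \cite{Hua,BSV}.

\begin{proposition}\label{p:hua}
Each $X_\pi$ is a rational function of $q$, each $A^\Gamma_d$ is a polynomial in $q$, and
\begin{equation}\label{eq:hua}
X:=\sum_\pi X_\pi(q)z^{|\pi|}=\exp\Big(\sum_{l\ge1}\sum_{d\ne0}\frac{A^\Gamma_d(q^l)}{l\,(q^l-1)}\,z^{ld}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The $\Gamma$-nilpotent representations form a Serre subcategory, and the condition is insensitive to field extensions. The series $X$ is the sum over their isomorphism classes $M$ of
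\[ z^{\dim M}\,\#\{\text{nilpotent endomorphisms of }M\}/|\Aut M| . \]
By Krull--Schmidt, it is a product over the indecomposables. An indecomposable $M$ whose endomorphism ring has residue field $\F_{q^r}$ contributes
\[
\sum_{k\ge0}\frac{q^{r(k^2-k)}}{|\mathrm{GL}_k(\F_{q^r})|}z^{k\dim M}=\exp\Big(\sum_{l\ge1}\frac{z^{l\dim M}}{l\,(q^{rl}-1)}\Big).
\]
Such an $M$ corresponds to a Frobenius orbit of $r$ indecomposables over $\overline\F_q$, each of dimension $\dim M/r$. This gives \eqref{eq:hua}.

A representation $x$ commuting with $n=n_\pi$ induces representations $x_k$ on the spaces $\ker n^k/(\ker n^{k-1}+n\ker n^{k+1})$. The map $x\mapsto(x_k)_k$ is a linear surjection, and $x$ has a filtration whose factors are copies of the $x_k$. So $x$ is $\Gamma$-nilpotent if and only if all the $x_k$ are. The number of $\Gamma$-nilpotent points of a representation space is a polynomial in $q$. Indeed, once the flag of common kernels of the $\Gamma$-paths of each length is fixed, it remains to choose some injective linear maps and some arbitrary ones.

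Hence $X_\pi\in\Q(q)$. By \eqref{eq:hua} and induction, $A^\Gamma_d\in\Q(q)$. It takes integer values at all prime powers, so it is a polynomial.
\end{proof}

\subsection{The framed quiver}

For an integer $w\ge1$, let $Q^w$ be obtained from $Q$ by adding a vertex $\infty$ and $w$ arrows from $\infty$ to each $i\in I$. The set $\Gamma$ is unchanged. Let $B_{d,w}(q)$ be the polynomial $A^\Gamma_{(d,1)}$ for the quiver $Q^w$.

\begin{proposition}\label{p:large}
Fix $d$. For $w\gg0$, the number $B_{d,w}(0)$ is the coefficient of $z^d$ in $\prod_{e\ne0}(1-z^e)^{-A_e^\Gamma(0)}$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:hua} to $Q^w$ and take the part linear in $z_\infty$. The new arrows commute with $n_\pi$ exactly when they take values in $\ker n_\pi$. We obtain
\[
\sum_dB_{d,w}(q)z^d=X^{-1}\sum_\pi q^{\,w\dim\ker n_\pi}X_\pi(q)z^{|\pi|}.
\]
The coefficient of $z^d$ involves finitely many $X_\pi$, and these do not depend on $w$. For $w\gg0$, the terms with $|\pi|\ne0$ therefore vanish at $q=0$. By \eqref{eq:hua}, the coefficients of $X^{-1}$ are regular at $q=0$, and $X^{-1}|_{q=0}$ is the stated product.
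\end{proof}

\section{Torus actions on quiver varieties}\label{s:qv}

We now compute $B_{d,w}(0)$ geometrically. Fix $d\ne0$ and $w\ge\max_id_i$, and put $N=w|d|-\langle d,d\rangle$.

\subsection{The family}

Consider the representations $m=(x,y,\imath,\jmath)$ of the double of $Q^w$ of dimension $(d,1)$. Here $\imath$ collects the arrows leaving $\infty$, and $\jmath$ collects those entering it. Call $m$ \emph{stable} if no nonzero subrepresentation vanishes at $\infty$. Set
\[
\fX=\{m\text{ stable}:\ [x,y]+\imath\jmath=t\cdot\mathrm{id}\text{ for some }t\in\C\}/G_d .
\]
We use the following standard facts \cite[\S3]{Nak}. The action of $G_d$ is free. The map $t\colon\fX\to\C$ is smooth, and its fibers $\fX_t$ are symplectic of dimension $2N$. The map $\varpi$ from $\fX$ to the affine quotient is projective. By \cite{LBP}, the affine quotient parametrizes semisimple representations, and its coordinate ring is generated by the traces along oriented cycles.

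A superscript $\nil$ denotes the locus where $x$ is $\Gamma$-nilpotent, that is, where the traces along all cycles in $\Gamma$ vanish. Let $E(Y)\in\Z[u,v]$ be the Hodge--Deligne polynomial of the compactly supported cohomology of $Y$, and put $L=uv$.

\begin{lemma}\label{l:deformed}
We have $E(\fX_1^\nil)=L^NB_{d,w}(L)$.
\end{lemma}

\begin{proof}
We argue as in \cite{CBV}. Work over $\F_q$, in characteristic greater than $|d|$. Put $\lambda_i=1$ for $i\in I$ and $\lambda_\infty=-|d|$. By \cite[Theorem~3.3]{CB01}, a representation $M=(x,\imath)$ extends to a solution of $[x,y]+\imath\jmath=\mathrm{id}$ if and only if $\lambda\cdot\dim M'=0$ for every direct summand $M'$ of $M$ over $\overline\F_q$. The extensions then form an affine space of dimension $\ext(M,M)$.

A decomposable $M$ has a nonzero summand vanishing at $\infty$, and such a summand has $\lambda\cdot\dim M'\neq0$. So $M$ extends exactly when it is absolutely indecomposable. In that case $|\Aut M|=(q-1)q^{\hom(M,M)-1}$ and $\ext(M,M)-\hom(M,M)+1=N$. Hence there are $|G_d(\F_q)|\,q^NB_{d,w}(q)$ solutions with $x$ $\Gamma$-nilpotent.

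By Katz's theorem \cite[Appendix]{HRV}, this counting polynomial, evaluated at $L$, is the Hodge--Deligne polynomial of the complex variety of solutions. All solutions are stable, as one sees by taking traces. So this variety is a principal $G_d$-bundle over $\fX_1^\nil$. Such bundles are Zariski locally trivial, and the lemma follows.
\end{proof}

\subsection{Fixed components}

Let $\C^*$ act on $\fX$ with weight $0$ on $x_a$ and weight $2$ on $y_a$ for $a\in\Gamma$, and with weight $1$ on all other arrows of the double of $Q^w$. Both $t$ and the symplectic form have weight $2$.

Let $F$ be a connected component of the fixed locus. It lies in $\fX_0$. The weight spaces of the tangent bundle of $\fX_0$ along $F$ satisfy $T_k\simeq T_{2-k}^*$. Putting $n_F=\frac12\dim T_1$, we get
\begin{equation}\label{eq:weights}
\dim T_{>0}=N+n_F,\qquad\dim T_{\le0}=N-n_F .
\end{equation}
We use the theorem of Bia\l ynicki-Birula \cite{BB}: in a smooth quasi-projective variety, the attracting and repelling sets of a fixed component are affine bundles over it. Their ranks are the numbers of positive and of negative tangent weights.

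\begin{lemma}\label{l:fixed}
The number $B_{d,w}(0)$ is the number of components $F$ with $n_F=0$.
\end{lemma}

\begin{proof}
The weights on the arrows are nonnegative and $\varpi$ is proper, so every point of $\fX$ has a limit at $0\in\C$. The traces along cycles in $\Gamma$ are invariant, so $\fX^\nil$ is a union of attracting fibers. These fibers have dimension $N+n_F$ in $\fX_0$ and $N+n_F+1$ in $\fX$. Thus
\[
E(\fX_0^\nil)=\sum_FL^{N+n_F}E(F^\nil),\qquad E(\fX^\nil)=L\,E(\fX_0^\nil).
\]
Rescaling $(y,\jmath)$ identifies $\fX^\nil\setminus\fX^\nil_0$ with $\C^*\times\fX_1^\nil$. Hence $E(\fX^\nil_1)=E(\fX_0^\nil)$, and Lemma~\ref{l:deformed} gives
\[ B_{d,w}(L)=\sum_FL^{n_F}E(F^\nil). \]

It remains to see that $E(F^\nil)$ has constant term $1$. On $F$, the traces along cycles not contained in $\Gamma$ vanish, since they have positive weight. So $F^\nil=F\cap\varpi^{-1}(0)$.

Consider the second action of $\C^*$ that has weight one on every arrow. It preserves $F$, and its fixed components $F'\subset F$ are smooth, connected and projective. Let $r(F')$ be the number of negative weights of $TF$ along $F'$. The repelling sets partition $F^\nil$, so $E(F^\nil)=\sum L^{r(F')}E(F')$. The attracting sets have codimension $r(F')$ and partition the irreducible variety $F$. So exactly one $F'$ has $r(F')=0$. Each $E(F')$ has constant term $1$, which finishes the proof.
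\end{proof}

\begin{theorem}\label{thm:count}
We have $\dim\Lambda_d\le\dim R_d$, and $\sum_d|\Irr_d|z^d=\prod_{d\ne0}(1-z^d)^{-A^\Gamma_d(0)}$.
\end{theorem}

\begin{proof}
Let $\fL\subset\fX_0$ be the set of points that have a limit at infinity for the first action. By \eqref{eq:weights}, it is a disjoint union of irreducible locally closed subsets of dimensions $N-n_F$. So $\dim\fL\le N$, and $\fL$ has exactly $B_{d,w}(0)$ components of dimension $N$ by Lemma~\ref{l:fixed}.

Since $\varpi$ is proper, $m\in\fL$ if and only if all invariants of positive weight vanish at $m$. Equivalently, $m$ has the same semisimplification as the representation obtained by setting all arrows outside $\Gamma$ to zero. This says that the composition factors of $m$ are the simple module at $\infty$ and simple representations of $Q_\Gamma$. By stability, the simple module at $\infty$ must then be a subrepresentation, so $\imath=0$. Therefore
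\[ \fL=\{(x,y,0,\jmath)\text{ stable}:(x,y)\in\Lambda_d\}/G_d . \]
Stability is an open condition. It holds whenever $\jmath$ is injective, and injective $\jmath$ exist because $w\ge\max d_i$. So the components $Z$ of $\Lambda_d$ correspond bijectively to those of $\fL$. The component corresponding to $Z$ has dimension
\[ \dim Z+w|d|-\dim G_d=N-(\dim R_d-\dim Z). \]
Thus $\dim\Lambda_d\le\dim R_d$ and $|\Irr_d|=B_{d,w}(0)$. Now apply Proposition~\ref{p:large}.
\end{proof}

\part{General modules and Serre relations}\label{part2}

\section{The Lie algebra $\fn_\Gamma$}\label{s:lie}

Here we relate $\Phi$ to simple representations, and record the facts on Borcherds algebras that we need.

\subsection{Simple representations}

For $\alpha_i\in\Phi^{\rm re}$, let $S_i$ be the simple representation of dimension $\alpha_i$. We call these simples \emph{real}. A loop counts as an oriented cycle of length one. We use the following classification \cite[Theorem~4]{LBP}. A nonzero vector $\varepsilon$ is the dimension of a non-real simple representation of $Q$ if and only if one of the following holds:
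\begin{itemize}
\item $Q_\varepsilon$ is an oriented cycle, and all nonzero entries of $\varepsilon$ equal $1$;
\item $Q_\varepsilon$ is strongly connected, is not an oriented cycle, and $\varepsilon$ satisfies \eqref{eq:star}.
\end{itemize}

In the first case $p(\varepsilon)=1$. In the second case $p(\varepsilon)\ge2$. Indeed, \eqref{eq:star} gives $\langle\varepsilon,\varepsilon\rangle\le0$, and equality would force $\varepsilon_i=\sum_{t(a)=i}\varepsilon_{s(a)}$ on the support. A vertex of $Q_\varepsilon$ with minimal $\varepsilon_i$ would then have a single incoming arrow, starting at a vertex with the same value. By strong connectedness, $Q_\varepsilon$ would be an oriented cycle.

Call $e\in\Phi^{\rm im}$ \emph{cyclic} if $Q_e$ is an oriented cycle. By \eqref{eq:star}, $e$ is then constant on its support, and we denote this constant by $m_e$. For all other $e\in\Phi$, put $m_e=1$. We obtain the following.

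\begin{lemma}\label{l:phi}
The map $e\mapsto(m_e,e/m_e)$ is a bijection from $\Phi^{\rm im}$ to the set of pairs $(m,\varepsilon)$, with $m\ge1$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\varepsilon$ is the dimension of a non-real simple representation of $Q$;
\item all arrows of $Q_\varepsilon$ lie in $\Gamma$;
\item $m=1$ or $p(\varepsilon)=1$.
\end{enumerate}
\end{lemma}

\subsection{Words and Verma modules}

Let $\sfF$ be the free associative algebra on the $\sff_e$, $e\in\Phi$. We identify a word $\be=(e_1,\dots,e_r)$ with $\sff_{e_1}\cdots\sff_{e_r}$. Its \emph{content} is the family $\nu=(\nu_e)$ of the multiplicities of its letters. We write $[e]$ for the content of the one-letter word $e$.

The algebra $\sfU=\sfU(\fn_\Gamma)$ is the quotient of $\sfF$ by \eqref{eq:serre}. It is graded by content, and $\sfU_d$ is the finite direct sum of the $\sfU_\nu$ with $\sum_e\nu_ee=d$.

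The symmetric integer matrix $((e,e'))_{e,e'\in\Phi}$ has nonpositive entries, except for the diagonal entries $2$ indexed by $\Phi^{\rm re}$. Restrict it to the finitely many letters occurring in a given $\nu$. The negative half of the associated contragredient Lie algebra is presented by the relations \eqref{eq:serre} among these letters (\cite{Bor}, \cite[\S11.13]{Kac90}). Its Verma module with highest weight coordinates $\lambda=(\lambda_e)$ is irreducible for $\lambda$ outside a countable union of hyperplanes \cite{KK}. If $v$ is the highest weight vector, the raising generators act by
\begin{equation}\label{eq:verma}
\sfe_e\cdot\sff_{e_r}\cdots\sff_{e_1}v=\sum_{l:\,e_l=e}\big(\lambda_e-(e,e_1+\dots+e_{l-1})\big)\,\sff_{e_r}\cdots\widehat{\sff_{e_l}}\cdots\sff_{e_1}v .
\end{equation}
For words $\be,\be'$ of content $\nu$, define the scalar $\sigma_{\be'}(\be)$ by
\[ \sfe_{e'_1}\cdots\sfe_{e'_r}\,\sff_{e_r}\cdots\sff_{e_1}v=\sigma_{\be'}(\be)\,v . \]
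Irreducibility has the following consequence.

\begin{lemma}\label{l:shap}
For general $\lambda$, the linear forms $\sigma_{\be'}$ span a subspace of $\sfF_\nu^*$ of dimension $\dim\sfU_\nu$.
\end{lemma}

\section{The general module of a component}\label{s:generic}

The aim of this section is to filter the general module of each $Z\in\Irr_d$ by modules with dimension vectors in $\Phi$.

\subsection{Extensions}

The \emph{defect} of a constructible set $Y\subset\Lambda_d$ is $\dfc Y=\dim R_d-\dim Y$. For $Y\subset\Lambda_{d'}\times\Lambda_{d''}$, it is $\dim R_{d'}+\dim R_{d''}-\dim Y$. Defects are nonnegative by Theorem~\ref{thm:count}.

For $\Pi$-modules $T,C$ of dimensions $d',d''$, there is a complex
\begin{equation}\label{eq:complex}
\bigoplus_{i}\Hom(C_i,T_i)\longrightarrow\bigoplus_{a}\Hom(C_{s(a)},T_{t(a)})\longrightarrow\bigoplus_i\Hom(C_i,T_i),
\end{equation}
where $a$ runs over the arrows of the double quiver. Its cohomology groups are $\Hom_\Pi(C,T)$, $\Ext^1_\Pi(C,T)$ and $\Hom_\Pi(T,C)^*$, see \cite[Lemma~1]{CB00} and its proof. In particular, $\dim\Ext^1_\Pi(C,T)=-(d',d'')$ if $T$ and $C$ are non-isomorphic simples.

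\begin{lemma}\label{l:defect}
Let $Y\subset\Lambda_{d'}\times\Lambda_{d''}$ be irreducible, constructible and stable under $G_{d'}\times G_{d''}$. Assume that $\hom(T,C)=h$ for all $(T,C)\in Y$. Then the modules $B$ having a submodule $T$ with $(T,B/T)\in Y$ form an irreducible constructible set of defect at least $\dfc Y-h$.
\end{lemma}

\begin{proof}
Put $d=d'+d''$. The middle term of \eqref{eq:complex} has dimension $c=\dim R_d-\dim R_{d'}-\dim R_{d''}$. For a fixed graded subspace underlying $T$, the possible $B$ are the cocycles in \eqref{eq:complex}. They form a vector bundle over $Y$ of rank $c-\sum_id_i'd_i''+h$. The subspace varies in a product of Grassmannians of dimension $\sum_id'_id''_i$. So the pairs $(B,T)$ form an irreducible set of dimension $\dim Y+c+h$. The set in the statement is its image.
\end{proof}

\begin{lemma}\label{l:split}
Let $Z\in\Irr_d$. Consider an irreducible, constructible, $G_d$-stable family of pairs $(B,T)$ dominating $Z$, where $T\subset B$ is a submodule of dimension $d'$ and $\Hom(T,B/T)=0$. Then the pairs $(T,B/T)$ are dense in a product $Z'\times Z''$, with $Z'\in\Irr_{d'}$ and $Z''\in\Irr_{d-d'}$. Moreover, $Z$ is determined by $Z'$ and $Z''$.
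\end{lemma}

\begin{proof}
The stabilizer in $G_d$ of a graded subspace is connected, so the set $Y$ of pairs $(T,B/T)$ is irreducible. Lemma~\ref{l:defect} gives $0=\dfc Z\ge\dfc Y$. Hence $\dfc Y=0$, and $\overline Y$ is a product $Z'\times Z''$ as claimed.

Now apply Lemma~\ref{l:defect} to the open subset of $Z'\times Z''$ where $\Hom(T,C)=0$. It gives an irreducible subset of $\Lambda_d$ whose closure contains the component $Z$, and therefore equals $Z$.
\end{proof}

\subsection{Blocks}

A module is \emph{isotypic} if all its composition factors are isomorphic.

\begin{definition}
Let $e\in\Phi$. A \emph{block} of dimension $e$ is a uniserial isotypic module of length $m_e$ in $\Lambda_e$. The block is \emph{imaginary} if $e\in\Phi^{\rm im}$. We denote the set of blocks of dimension $e$ by $\cT_e$.
\end{definition}

If $m_e=1$, the blocks are the simple representations of $Q$ of dimension $e$. For cyclic $e$, a Jordan block with nonzero eigenvalue on one arrow of $Q_e$, with identity maps on the other arrows, gives a block with $y=0$. Thus, for imaginary $e$, infinitely many simples occur in blocks of dimension $e$ with $y=0$.

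\begin{lemma}\label{l:iso}
Each $\cT_e$ is irreducible. If the general module of $Z\in\Irr_d$ is nonzero and isotypic with a non-real composition factor, then $d\in\Phi^{\rm im}$ and $Z=\overline{\cT_d}$.
\end{lemma}

\begin{proof}
If $m_e=1$, then $\cT_e$ is open in $R_e$. Let $e=m\varepsilon$ be cyclic, with $m=m_e\geq2$. By induction, the pairs $(S,C)$ with $C\in\cT_{e-\varepsilon}$ and $S\simeq\operatorname{soc}C$ form an irreducible set, and $\hom(S,C)=1$ on it. In the irreducible family of extensions from Lemma~\ref{l:defect}, the uniserial modules form the open subset where $\hom(S,B)=1$. So $\cT_e$ is irreducible.

For the second claim, fix a non-real simple representation $S$ of $Q_\Gamma$, of dimension $\varepsilon$, and put $p=p(\varepsilon)\ge1$. The orbit of $S^{\oplus k}$ has defect $k^2p$. Consider the modules $B$ whose socle layers are $S^{\oplus k_1},\dots,S^{\oplus k_r}$. They satisfy $\hom(\operatorname{soc}B,B/\operatorname{soc}B)=k_1k_2$. By Lemma~\ref{l:defect} and induction on $r$, they form a set of defect at least
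\[ p\sum_jk_j^2-\sum_jk_jk_{j+1}, \]
where $k_0=k_{r+1}=0$.

The simple representations of $Q_\Gamma$ of dimension $\varepsilon$ depend on $p-\delta$ parameters, where $\delta=\sum_{a\notin\Gamma}\varepsilon_{s(a)}\varepsilon_{t(a)}$. When $S$ varies, we therefore get a set of defect at least
\[
(p-1)\Big(\sum_jk_j^2-1\Big)+\Big(\frac12\sum_{j=0}^r(k_j-k_{j+1})^2-1\Big)+\delta .
\]
The three summands are nonnegative, so they all vanish for the general module of $Z$. The second gives $k_1=\dots=k_r=1$, so the module is uniserial. The first then gives $r=1$ or $p=1$. The third says that all arrows of $Q_\varepsilon$ lie in $\Gamma$. By Lemma~\ref{l:phi}, $d=r\varepsilon\in\Phi^{\rm im}$ and $Z\subset\overline{\cT_d}$. Equality holds because $\cT_d$ is irreducible.
\end{proof}

\subsection{Types}

\begin{definition}
A module has \emph{type} $\nu$ if it has a filtration by blocks, with $\nu_e$ blocks of dimension $e$, in which no two imaginary blocks have a common composition factor.
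\end{definition}

The type, when it exists, is determined by the composition factors and their multiplicities.

\begin{proposition}\label{p:type}
Let $Z\in\Irr_d$.
\begin{enumerate}[label=(\roman*)]
\item The general module of $Z$ has a type.
\item A given non-real simple module is not a composition factor of the general module of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $|d|$, the case $d=0$ being trivial. Given $B\ne0$, choose a simple submodule $S$. Let $T$ be the largest submodule all of whose composition factors are isomorphic to $S$. Then $\Hom(T,B/T)=0$. Some irreducible family of such pairs $(B,T)$ dominates $Z$, and Lemma~\ref{l:split} gives components $Z'$ and $Z''$.

If $S$ is real, then $T$ is a direct sum of copies of $S$, and both claims follow from those for $Z''$. Otherwise $Z'=\overline{\cT_e}$ with $e$ imaginary, by Lemma~\ref{l:iso}. The blocks with a given composition factor form a proper closed subset of $\cT_e$. Hence, for a general pair $(T,C)\in Z'\times Z''$, the composition factor of $T$ does not occur in $C$, and it differs from any simple fixed in advance. Again both claims follow from those for $Z''$.
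\end{proof}

We write $\Irr_\nu$ for the set of components whose general module has type $\nu$.

\begin{lemma}\label{l:unique}
For $e\in\Phi$ and $k\geq0$, the set $\Irr_{k[e]}$ has at most one element.
\end{lemma}

\begin{proof}
If $e$ is real, then $\Lambda_{ke}$ is a point. Let $e$ be imaginary and $k\ge1$. The first step $T$ of a filtration by blocks of a general $B$ has no composition factor in common with $B/T$. Lemma~\ref{l:split} applies, with $Z'=\overline{\cT_e}$ and $Z''\in\Irr_{(k-1)[e]}$. We conclude by induction on $k$.
\end{proof}

\section{The upper bound}\label{s:upper}

We now attach to each component a linear form on $\sfU$, and prove that these forms are independent. The pattern is that of \cite{Lus91,Lus00}, with blocks in place of the modules $S_i$.

Let $B$ have type $\nu$, and let $\be=(e_1,\dots,e_r)$ have content $\nu$. Put
\[
\rho_B(\be)=\chi\big(\{0=B_0\subset\dots\subset B_r=B:\ B_l/B_{l-1}\in\cT_{e_l}\}\big),
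\]
where $\chi$ is the Euler characteristic of constructible sets. This defines $\rho_B\in\sfF_\nu^*$. The number of imaginary letters of $\be$ equals the number of distinct non-real composition factors of $B$. So, in such a filtration, distinct imaginary blocks automatically have distinct composition factors. For $Z\in\Irr_\nu$, let $\rho_Z$ be the value of $\rho_B$ at a general $B\in Z$.

\begin{proposition}\label{p:serre}
The form $\rho_B$ factors through $\sfU_\nu$.
\end{proposition}

\begin{proof}
By the Fubini theorem for $\chi$, it suffices to show that $\rho_B$ vanishes on a relation \eqref{eq:serre} whose content is the type of $B$.

Let $e\ne e'$ be imaginary with $(e,e')=0$. By \eqref{eq:complex}, there are no nonsplit extensions between the two simples occurring in $B$. So $B$ is the direct sum of its two blocks, and $\rho_B(e,e')=\rho_B(e',e)=1$.

The remaining relations are $(\ad\sff_{\alpha_i})^n\sff_e$, with $n=1-(\alpha_i,e)$. Using divided powers, the value of $\rho_B$ on $\sff_{\alpha_i}^{(k)}\sff_e\sff_{\alpha_i}^{(n-k)}$ is the Euler characteristic of the set of chains $B'\subset B''\subset B$ with
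\[ B'\simeq S_i^{\oplus k},\qquad B''/B'\in\cT_e,\qquad B/B''\simeq S_i^{\oplus(n-k)} . \]
Such a chain exists for some $k$, since $B$ has a type. Let $K$ be the sum of the submodules isomorphic to $S_i$, and let $H$ be the intersection of the kernels of all maps $B\to S_i$.

A block of dimension $e$ has no composition factor $S_i$. Hence every chain satisfies $K\cap B''=B'$ and $H+B'=B''$. It follows that $K\cap H\subset B'\subset K$ and $B''/B'\simeq H/(K\cap H)$. Conversely, every subspace $B'$ between $K\cap H$ and $K$ gives a chain, with $B''=H+B'$.

Put $c_0=\dim(K\cap H)$ and $c=\dim K-c_0$. The value of $\rho_B$ on the relation is then
\[ \pm n!\sum_k(-1)^k\binom{c}{k-c_0}, \]
which vanishes provided $c\geq1$.

Counting composition factors $S_i$ gives $n=c_0+\dim B/H$. The preprojective relation at $i$ gives a complex $B_i\to\widetilde B_i\to B_i$, where $\dim\widetilde B_i=2\dim B_i-(\alpha_i,\dim B)$. The first map has kernel $K$, and the second has cokernel $B/H$. Therefore
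\[ \dim K+\dim B/H\ge(\alpha_i,\dim B)=2n+(\alpha_i,e)=n+1 , \]
and $c\ge1$.
\end{proof}

\begin{proposition}\label{p:upper}
The forms $\rho_Z$, $Z\in\Irr_\nu$, are linearly independent. In particular, $|\Irr_\nu|\le\dim\sfU_\nu$.
\end{proposition}

\begin{proof}
For $B$ of type $\nu$, consider the simples that occur in the blocks of dimension $e$ of $B$. Let $t_eB$ be the largest submodule having only these simples as composition factors. Then $\Hom(t_eB,B/t_eB)=0$.

Apply Lemma~\ref{l:split} to the pairs $(B,t_eB)$ with $B$ general in $Z$. We get components $Z'$ and $Z''$. By Proposition~\ref{p:type}(ii), a general pair in $Z'\times Z''$ has no common non-real composition factor, so the two types add up to $\nu$. Hence $Z'\in\Irr_{k[e]}$ and $Z''\in\Irr_{\nu-k[e]}$ for some integer $k=\kappa_e(Z)\geq0$. By Lemmas~\ref{l:unique} and~\ref{l:split}, the component $Z'$ depends only on $e$ and $k$, and the map $Z\mapsto Z''$ is injective on the components with $\kappa_e(Z)=k$.

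The number $b_{e,k}=\rho_{Z'}(\sff_e^k)$ is positive. For real $e$ it equals $k!$. For imaginary $e$, a filtration by blocks is determined by the order in which the $k$ simples appear, so such filtrations form a nonempty finite set.

If the first $k$ blocks of a filtration of $B$ have dimension $e$, then $B_k\subset t_eB$. So, for $u\in\sfF_{\nu-k[e]}$,
\begin{equation}\label{eq:triang}
\rho_Z(\sff_e^ku)=\begin{cases}0&\text{if }\kappa_e(Z)<k,\\ b_{e,k}\,\rho_{Z''}(u)&\text{if }\kappa_e(Z)=k.\end{cases}
\end{equation}

We now use induction on the number of letters of $\nu$, the case $\nu=0$ being clear. Suppose that $\sum c_Z\rho_Z=0$ is a nontrivial relation. Every $Z$ has $\kappa_e(Z)>0$ for some $e$, namely the dimension of the first block of a filtration. So we may choose $e$ such that $k=\max\{\kappa_e(Z):c_Z\ne0\}$ is positive. Then \eqref{eq:triang} gives the nontrivial relation $\sum_{\kappa_e(Z)=k}c_Z\rho_{Z''}=0$ between distinct elements of $\Irr_{\nu-k[e]}$. This contradicts the induction hypothesis.
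\end{proof}

\part{Constructible functions and the main theorems}\label{part3}

\subsubsection*{Notation}
In this part, $\Hom$ and $\Ext^1$ are taken in the category of representations of $Q$, which is hereditary. Integrals are with respect to $\chi$.

\section{The algebra generated by constant functions}\label{s:cc}

We bound the size of $\cH$ from above by characteristic cycles, and from below by evaluation on representations that have a type.

\subsection{Characteristic cycles}

The invariant constructible functions on the spaces $R_d$ form an associative algebra, with product
\[ (f*g)(M)=\int_{M'\subset M}f(M')\,g(M/M') . \]
Let $1_e$ be the constant function $1$ on $R_e$. Recall that $\cH$ is generated by the $1_e$, $e\in\Phi$.

We use two facts from \cite[\S9.7 and Proposition~5.4.4]{KSc}. First, the characteristic cycle map $\CC$ from constructible functions on $R_d$ to Lagrangian cycles in $T^*R_d$ is linear and injective. Second, if $\psi\colon Y\to R_d$ is proper and $Y$ is smooth, then $\CC(\psi_*1)$ is supported on the covectors that annihilate the image of $d\psi$ at some point of the fiber.

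\begin{lemma}\label{l:cc}
The map $\CC$ embeds $\cH_d$ into $\C^{\Irr_d}$.
\end{lemma}

\begin{proof}
We have $1_{e_1}*\dots*1_{e_r}=\psi_*1$, where $Y$ is the smooth variety of pairs $(x,V_\bullet)$ and $V_\bullet$ is an $x$-stable flag with factors of dimensions $e_l$. Let $y$ annihilate the image of $d\psi$ at $(x,V_\bullet)$. It is conormal to the orbit of $x$, so $[x,y]=0$. It annihilates all representations preserving $V_\bullet$, so $yV_l\subset V_{l-1}$.

Thus $y$ acts by zero on $V_l/V_{l-1}$. So do the $x_a$ with $a\notin\Gamma$, because all arrows of $Q_{e_l}$ lie in $\Gamma$. Hence $(x,y)\in\Lambda_d$. The components of a Lagrangian cycle have dimension $\dim R_d$, so they belong to $\Irr_d$ by Theorem~\ref{thm:count}.
\end{proof}

\subsection{Separation of types}

For non-cyclic $e\in\Phi$, put $\theta_e=1_e$. For cyclic $\varepsilon$ with $m_\varepsilon=1$, define $\theta_{m\varepsilon}\in\cH$ by
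\[ \sum_{m\ge1}\theta_{m\varepsilon}\frac{t^m}{m}=\log\Big(1+\sum_{m\ge1}1_{m\varepsilon}t^m\Big). \]
Let $\theta\colon\sfF\to\cH$ be the algebra homomorphism sending $\sff_e$ to $\theta_e$.

\begin{lemma}\label{l:log}
Let $\varepsilon$ be as above, and let $M$ be a representation with $m$ composition factors, all of dimension $\varepsilon$. Then $\theta_{m\varepsilon}(M)=0$ if $M$ is not isotypic, and $\theta_{m\varepsilon}(M)=1$ if $M$ is uniserial.
\end{lemma}

\begin{proof}
Let $c_r$ be the Euler characteristic of the set of strictly increasing chains of subrepresentations $0=M_0\subset\dots\subset M_r=M$. The value of the polynomial $\zeta_M(n)=\sum_r\binom nrc_r$ at a positive integer $n$ is the Euler characteristic of the set of weakly increasing chains with $n$ steps. We have $\zeta_M(0)=0$ and $\theta_{m\varepsilon}(M)=m\,\zeta_M'(0)$.

Since $\langle\varepsilon,\varepsilon\rangle=0$, non-isomorphic simples of dimension $\varepsilon$ have no nonsplit extensions. So a non-isotypic $M$ is a direct sum of two nonzero representations $M',M''$ without common composition factors. Then $\zeta_M=\zeta_{M'}\zeta_{M''}$ has a double zero at $0$. If $M$ is uniserial, then $\zeta_M(n)=\binom{n+m-1}{m}$, and $\zeta_M'(0)=1/m$.
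\end{proof}

Let $r_\nu$ be the dimension of the span of the forms $u\mapsto\theta(u)(M)$ on $\sfF_\nu$, where $M$ runs over the representations of $Q$ of type $\nu$. Put $\ell(\nu)=\sum_e\nu_em_e$ and $|\nu|=\sum_e\nu_e$. Write $\mu\prec\nu$ if $\ell(\mu)<\ell(\nu)$, or if $\ell(\mu)=\ell(\nu)$ and $|\mu|>|\nu|$.

\begin{lemma}\label{l:sep}
Let $M$ have type $\nu$, and let $\be$ have content $\mu$. Suppose that $M$ has a filtration with $\theta_{e_l}(M_l/M_{l-1})\ne0$ for all $l$. Then $\mu\prec\nu$ or $\mu=\nu$. In the second case, each factor with $e_l$ imaginary is isotypic and contains all copies of its composition factor in $M$.

Consequently, $\dim\cH_d\ge\sum_\nu r_\nu$, where $\nu$ runs over the contents with $\sum_e\nu_ee=d$.
\end{lemma}

\begin{proof}
The length of $M$ is $\ell(\nu)$. A representation of dimension $e\in\Phi$ has length at least $m_e$, with equality only if all its composition factors have dimension $e/m_e$. For cyclic $e$, this holds because simple representations of an oriented cycle have all dimensions at most one. Hence $\ell(\mu)\le\ell(\nu)$.

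Suppose that equality holds. By Lemma~\ref{l:log}, all factors of the filtration are isotypic. The real letters of $\be$ correspond bijectively to the real composition factors of $M$, counted with multiplicity. The imaginary letters map onto the set of isomorphism classes of non-real composition factors. So $|\mu|\ge|\nu|$. If $|\mu|=|\nu|$, this map is bijective, and the first assertions follow.

For each $\mu$, choose a subspace $W_\mu\subset\sfF_\mu$ of dimension $r_\mu$ that is separated by the representations of type $\mu$. Suppose that $\sum_\mu\theta(u_\mu)=0$, with $u_\mu\in W_\mu$ not all zero. Choose $\nu$ minimal for $\prec$ with $u_\nu\neq0$. On a representation of type $\nu$, all terms with $\mu\ne\nu$ vanish. So $u_\nu=0$, a contradiction.
\end{proof}

\section{An extension formula}\label{s:ext}

In this section we prove that $r_\nu\ge\dim\sfU_\nu$. For $\Gamma=\emptyset$ and $Q$ without loops, this is the injectivity part of Schofield's realization of $\sfU$ by constructible functions, see \cite[\S10]{Lus91}. The formula that we use is in the spirit of the multiplication formulas of \cite{CK,GLS}.

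\subsection{Labelled filtrations}

Fix $\nu$. We introduce a finite set of \emph{labels} $j$, each with a representation $T_j$ of $Q$. There is a real label $i$ for each $\alpha_i\in\Phi^{\rm re}$, with $T_i=S_i$. For each imaginary $e$ there are $\nu_e$ imaginary labels $j$, with $T_j\in\cT_e$. We choose the $T_j$ so that no two of them have a common composition factor, and we put $e(j)=\dim T_j$.

A \emph{labelled word} $\bj=(j_1,\dots,j_r)$ is a sequence of labels in which no imaginary label is repeated. We write $\bj\setminus l$ for the word obtained by deleting the $l$-th letter. For a representation $M$, let $\mathrm{Fl}_\bj(M)$ be the set of filtrations with $M_l/M_{l-1}\simeq T_{j_l}$, and put $\varphi_M(\bj)=\chi(\mathrm{Fl}_\bj(M))$.

For a label $k$, define two operators on functions of labelled words:
\begin{align*}
(\mathsf A_k\varphi)(\bj)&=\sum_{l:\,j_l=k}\varphi(\bj\setminus l),\\
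(\mathsf B_k\varphi)(\bj)&=\sum_{l:\,j_l=k}\big(e(k),\,e(j_1)+\dots+e(j_{l-1})\big)\,\varphi(\bj\setminus l).
\end{align*}
We denote the middle term of an extension class $\xi$ by $E_\xi$.

\begin{proposition}\label{p:ext}
Let $M$ be a representation and let $T=T_k$. Then $\varphi_{M\oplus T}=\mathsf A_k\varphi_M$, and
\begin{equation}\label{eq:ext}
\int_{\PP\Ext^1(T,M)}\varphi_{E_\xi}-\int_{\PP\Ext^1(M,T)}\varphi_{E_\xi}=c\,\mathsf A_k\varphi_M-\mathsf B_k\varphi_M,
\end{equation}
where $c=\ext(T,M)-\ext(M,T)+\langle\dim T,\dim M\rangle$.
\end{proposition}

\begin{proof}
Fix $\bj$, and put $Y=\bigsqcup_{l:\,j_l=k}\mathrm{Fl}_{\bj\setminus l}(M)$. At a point $(l,M_\bullet)$ of $Y$, write $M'=M_{l-1}$.

Consider an extension $0\to M\to E\to T\to0$ and a filtration $E_\bullet\in\mathrm{Fl}_\bj(E)$. The images of the $E_l$ in $T$ can increase only at positions with $j_l=k$. They increase exactly once, because either $T$ is simple or $k$ occurs at most once in $\bj$. At that position, $E_l/E_{l-1}$ maps isomorphically onto $T$.

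Intersecting with $M$ therefore defines a map $\mathrm{Fl}_\bj(E)\to Y$. Its fiber is the set of splittings of $E/M'\to T$. This is an affine space under $\Hom(T,M/M')$ if $\xi$ lies in the kernel of the surjection $\Ext^1(T,M)\to\Ext^1(T,M/M')$, and it is empty otherwise. Taking $\xi=0$ gives the first claim. Integrating over $\xi$ gives
\begin{equation}\label{eq:one}
\int_{\PP\Ext^1(T,M)}\varphi_{E_\xi}(\bj)=\int_Y\big(\ext(T,M)-\ext(T,M/M')\big).
\end{equation}
Dually, for $0\to T\to E\to M\to0$, projecting to $M$ defines a map $\mathrm{Fl}_\bj(E)\to Y$. Its fiber is the set of lifts $M'\to E$, which is empty or an affine space under $\Hom(M',T)$. We get
\begin{equation}\label{eq:two}
\int_{\PP\Ext^1(M,T)}\varphi_{E_\xi}(\bj)=\int_Y\big(\ext(M,T)-\ext(M',T)\big).
\end{equation}

Both descriptions apply to $E=M\oplus T$. Stratify $Y$ by locally closed subsets $Y_s$ on which $a_s=\hom(T,M/M')$ and $b_s=\hom(M',T)$ are constant. Computing the Hodge--Deligne polynomial of $\mathrm{Fl}_\bj(M\oplus T)$ in the two ways gives
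\[ \sum_sE(Y_s)\,(L^{a_s}-L^{b_s})=0 . \]
Divide by $L-1$ and set $u=v=1$. This yields
\begin{equation}\label{eq:three}
\int_Y\big(\hom(T,M/M')-\hom(M',T)\big)=0 .
\end{equation}
Now subtract \eqref{eq:two} from \eqref{eq:one}, and add \eqref{eq:three}. The integrand becomes
\[
\ext(T,M)-\ext(M,T)+\langle\dim T,\dim M/M'\rangle-\langle\dim M',\dim T\rangle=c-(\dim T,\dim M').
\]
This proves \eqref{eq:ext}.
\end{proof}

\subsection{Comparison with Verma modules}

\begin{proposition}\label{p:lower}
We have $r_\nu\ge\dim\sfU_\nu$.
\end{proposition}

\begin{proof}
Let $\be$ have content $\nu$. A \emph{lift} of $\be$ is a labelled word $\bj$ with $e(j_l)=e_l$ for all $l$. It uses every imaginary label exactly once. For a function $\varphi$ of labelled words, define $\bar\varphi\in\sfF_\nu^*$ by letting $\bar\varphi(\be)$ be the sum of the $\varphi(\bj)$ over the lifts of $\be$.

Suppose that $\bar\varphi_M\ne0$. Then $M$ is filtered by the $T_j$ and has type $\nu$. We claim that
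\begin{equation}\label{eq:eval}
\bar\varphi_M(\be)=\theta(\be)(M).
\end{equation}
Consider a filtration contributing to the right-hand side. By Lemma~\ref{l:sep}, each imaginary factor is isotypic and contains all copies in $M$ of the composition factor of some $T_j$. By Schreier's refinement theorem, this factor is isomorphic to $T_j$. We have $\theta_{e(j)}(T_j)=1$, by definition or by Lemma~\ref{l:log}. This proves \eqref{eq:eval}.

Let $P$ be the span of all the $\varphi_M$. By \eqref{eq:eval}, the image of $P$ under $\varphi\mapsto\bar\varphi$ has dimension at most $r_\nu$. The integrals in \eqref{eq:ext} are finite linear combinations of functions $\varphi_E$. So Proposition~\ref{p:ext} shows that $P$ is stable under all $\mathsf A_k$ and $\mathsf B_k$. Hence it is stable under
\[ \mathsf D_k=\lambda_{e(k)}\mathsf A_k-\mathsf B_k \]
for any choice of $\lambda$. It also contains $\varphi_0$, the indicator function of the empty word.

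Let $(k_1,\dots,k_r)$ be a lift of a word $\be'$ of content $\nu$. The function $\varphi=\mathsf D_{k_r}\cdots\mathsf D_{k_1}\varphi_0$ lies in $P$, and we claim that $\bar\varphi=\sigma_{\be'}$. Choosing a lift $\bj$ of $\be$ and a position $l$ with $j_l=k_r$ amounts to choosing a position $l$ with $e_l=e'_r$ and a lift of $\be\setminus l$ by the remaining labels. Thus the sums over lifts satisfy the recursion \eqref{eq:verma}, which proves the claim. The proposition now follows from Lemma~\ref{l:shap}.
\end{proof}

\section{Proofs of the main theorems}\label{s:end}

It remains to put the bounds together.

\begin{theorem}\label{thm:components}
For every $\nu$, the forms $\rho_Z$ with $Z\in\Irr_\nu$ are a basis of $\sfU(\fn_\Gamma)_\nu^*$. The dual bases give a basis of $\sfU(\fn_\Gamma)_d$ indexed by $\Irr_d$. The map $\CC\colon\cH_d\to\C^{\Irr_d}$ is an isomorphism.
\end{theorem}

\begin{proof}
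Let $\nu$ run over the contents with $\sum_e\nu_ee=d$. We have
\[
\sum_\nu\dim\sfU_\nu\ \le\ \sum_\nu r_\nu\ \le\ \dim\cH_d\ \le\ |\Irr_d|\ =\ \sum_\nu|\Irr_\nu|\ \le\ \sum_\nu\dim\sfU_\nu .
\]
The steps are, in order, Proposition~\ref{p:lower}, Lemma~\ref{l:sep}, Lemma~\ref{l:cc}, Proposition~\ref{p:type} and Proposition~\ref{p:upper}. So all the inequalities are equalities, and the last one is an equality term by term.
\end{proof}

\begin{theorem}\label{thm:main}
For every nonzero $d\in\N^I$, we have $A^\Gamma_d(0)=\dim\fn_{\Gamma,d}$.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:count} and~\ref{thm:components} and the Poincar\'e--Birkhoff--Witt theorem give
\[
\prod_{d\ne0}(1-z^d)^{-A^\Gamma_d(0)}=\sum_d\dim\sfU(\fn_\Gamma)_d\,z^d=\prod_{d\ne0}(1-z^d)^{-\dim\fn_{\Gamma,d}} .
\]
The exponents in such a product are uniquely determined.
\end{proof}

\begin{remark}\label{rem:forced}
No other family of generators, with relations \eqref{eq:serre} for the form $(-,-)$, gives these graded dimensions. Indeed, the degree $e$ part of such a Lie algebra is the direct sum of the span of the generators of degree $e$ and of a space that depends only on the generators of smaller degree. So the graded dimensions determine the number of generators in each degree, by induction on $|e|$.
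\end{remark}

\begin{thebibliography}{HLRV}

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973).

\bibitem[Bor]{Bor} R. Borcherds, \emph{Generalized Kac--Moody algebras}, J. Algebra \textbf{115} (1988).

\bibitem[Boz1]{Boz15} T. Bozec, \emph{Quivers with loops and perverse sheaves}, Math. Ann. \textbf{362} (2015).

\bibitem[Boz2]{Boz16} T. Bozec, \emph{Quivers with loops and generalized crystals}, Compos. Math. \textbf{152} (2016).

\bibitem[BS]{BS} T. Bozec and O. Schiffmann, \emph{Counting absolutely cuspidals for quivers}, Math. Z. \textbf{292} (2019).

\bibitem[BSV]{BSV} T. Bozec, O. Schiffmann and E. Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[CK]{CK} P. Caldero and B. Keller, \emph{From triangulated categories to cluster algebras}, Invent. Math. \textbf{172} (2008).

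\bibitem[CB1]{CB00} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000).

\bibitem[CB2]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compos. Math. \textbf{126} (2001). The layer-by-layer dimension estimate in Lemma~\ref{l:iso} follows the method of the sequel, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003).

\bibitem[CBV]{CBV} W. Crawley-Boevey and M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, with an appendix by H. Nakajima, Invent. Math. \textbf{155} (2004).

\bibitem[DHS]{DHS} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, arXiv:2303.12592.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: a multiplication formula}, Compos. Math. \textbf{143} (2007).

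\bibitem[G\"os]{Gos} L. G\"osmann, \emph{A nilpotent version of the first Kac conjecture}, arXiv:2610.37207.

\bibitem[Hau]{Hau} T. Hausel, \emph{Kac's conjecture from Nakajima quiver varieties}, Invent. Math. \textbf{181} (2010).

\bibitem[HLRV]{HLRV} T. Hausel, E. Letellier and F. Rodriguez-Villegas, \emph{Positivity for Kac polynomials and DT-invariants of quivers}, Ann. of Math. \textbf{177} (2013).

\bibitem[HRV]{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. Katz, Invent. Math. \textbf{174} (2008).

\bibitem[Hen]{Hen} L. Hennecart, \emph{Geometric realisations of the unipotent enveloping algebra of a quiver}, Adv. Math. \textbf{441} (2024).

\bibitem[Hua]{Hua} J. Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra \textbf{226} (2000).

\bibitem[Kac1]{Kac83} V. Kac, \emph{Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. \textbf{996}, Springer, 1983.

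\bibitem[Kac2]{Kac90} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KK]{KK} V. Kac and D. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979).

\bibitem[KSa]{KSa} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997).

\bibitem[KSc]{KSc} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LBP]{LBP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990).

\bibitem[Lus1]{Lus91} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991).

\bibitem[Lus2]{Lus00} G. Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. \textbf{151} (2000).

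\bibitem[Nak]{Nak} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. \textbf{91} (1998).

\end{thebibliography}

\end{document}
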